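\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Passive imaging of absorbing media from a single surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the recovery of an absorbing potential in a bounded domain of $\RR^3$ from the imaginary part of its Green function on the boundary, at one energy.
We prove global uniqueness, with no symmetry or smallness assumption, whenever the absorption is rough on an arbitrarily small piece of the boundary.
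This covers a residual set of potentials in $L^\infty$ and in every H\"older class.
Under a quantitative roughness condition, the imaginary part determines the full Green function with H\"older stability.
We also show that uniqueness can fail: at non-positive energies, and at positive energies with an impedance condition on an outer sphere, there are curves of absorbing potentials with identical data.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and connected exterior. Consider the equation
\begin{equation}\label{1.1}
-\Delta\psi(x)+v(x)\psi(x)=E\psi(x)+\delta(x-y),\qquad x,y\in\OO,
\end{equation}
where
\begin{equation}\label{1.2}
v=a-ib\in L^\infty(\Omega),\qquad a,b\ \mbox{are real},\qquad b\ge0,\qquad v=0\ \mbox{outside}\ \Omega .
\end{equation}
We call $b$ the absorption. We treat three settings:
\begin{itemize}
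\item[(a)] $\OO=\RR^3$, $E=\kappa^2$, $\kappa>0$, with the Sommerfeld radiation condition;
\item[(b)] $\OO=\RR^3$, $E=-\mu^2$, $\mu\ge0$, with decay at infinity;
\item[(c)] $\OO=\{|x|<\rho\}\supset\overline\Omega$, $E=\kappa^2$, $\kappa>0$, with $\partial_{|x|}\psi=i\kappa\psi$ on $\partial\OO$.
\end{itemize}
Put $U=\OO\setminus\overline\Omega$. We call $v$ {\it admissible} if it satisfies (\ref{1.2}) and, in setting (b), $b>0$ a.e.\ on some ball. Then (\ref{1.1}) has a unique solution $R_v(x,y)$, the Green function.

\begin{problem}
Find $v$ from $\Im R_v$ on $\Gamma\times\Gamma$ at one energy $E$.
\end{problem}

For real $v$ in setting (a), this is the fixed energy form of the Gelfand-Krein-Levitan problem; see \cite{Ber}, \cite{AHN1}.
For absorbing $v$, the function $\Im R_v$ is the covariance of a wave field driven by noise in balance with the losses.
This is the usual model of passive imaging in helioseismology \cite{G}, where the medium absorbs and is observed essentially at one height.
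Setting (b) corresponds to frequencies below the acoustic cutoff, and (c) is the usual truncation of (a).

The literature contains the following results.
Agaltsov, Hohage and Novikov \cite{AHN1} proved local uniqueness in Problem 1 for real $v$.
In \cite{AHN2} they proved global uniqueness for spherically symmetric complex $v$, using two spheres.
Novikov \cite{N} obtained global uniqueness for general complex $v$ in setting (a), from data on a plane, on a surface not surrounding the scatterer, or on two nested surfaces; see \cite{NN} for dimension two.
Example 1 of \cite{N} shows why that method does not apply to one surrounding surface.
M\"uller and Hohage \cite{MH} proved uniqueness and local stability from two surfaces, in a model which includes (c). Their explicit stability rate is doubly logarithmic.
They also gave a non-uniqueness result for one surface, with a specially chosen surface source. That result does not concern $\Im R_v$.

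In this paper we prove that one surface suffices for a generic absorbing medium (Theorem 1, Corollary 1).
For a dense class of media, the passive data determine the active data $R_v|_{\Gamma\times\Gamma}$ with H\"older stability (Theorem 2).
We also prove that in settings (b) and (c) one surface does not suffice for all absorbing media (Theorem 3).

In \cite{N} the real part of a wave is read from its oscillations at infinity.
Here the fine structure of the absorption serves as the reference wave.
Near $x\in\Gamma$, the rough part of $\Im R_v(\cdot,y)$ is a combination of $\Im R_v(x,y)$ and $\Re R_v(x,y)$, and the coefficient of the latter is the rough part of $b$.
The principle that singularities of a medium are always visible is known from the theory of non-scattering waves \cite{BPS}, \cite{CV}, \cite{SS}.
Our counterexample uses Simon's $A$-function equation \cite{Si}, which was applied to radial boundary problems in \cite{DKN}.

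The results are stated in Section 2 and proved in Sections 3--7.

\section{Main results}

Let $\nu$ be the outward normal to $\Gamma$, and let $\pi$ be the nearest point projection onto $\Gamma$, defined in a collar.
Let $d\in C^\infty(\overline\Omega)$ equal the distance to $\Gamma$ in that collar.
Let $G$ be the real fundamental solution of $-\Delta-E$, that is $\cos(\kappa|x|)/(4\pi|x|)$ or $e^{-\mu|x|}/(4\pi|x|)$.

Fix $s$, either zero or a positive non-integer. Put $\CC^0=L^\infty(\Omega)$, $\CC^s=C^s(\overline\Omega)$ for $s>0$, and $m=\lceil s\rceil+4$. For $f\in L^\infty(\Omega)$ define
\begin{equation}\label{2.1}
V_f(p)=\int_\Omega G(p-z)f(z)\,dz,\qquad T[f](x,r)=(\nabla^mV_f)(x+r\nu(x)),
\end{equation}
where $x\in\Gamma$, $0<r\le r_0$, and $r_0$ is small and fixed.
Thus $T[f]$ is a wavelet type transform of $f$ at the point $x$ and the scale $r$.
For $f\in\CC^s$ and $k=0,1$ one has $T[d^kf]=O(r^{s+k+2-m})$; see Subsection 3.2.
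Roughness means that this order cannot be improved by almost one.

\begin{definition}
A function $b\in\CC^s$ is $s$-rough on an open set $D\subset\Gamma$ if there is $\beta\in(0,1)$ such that, for $k=0$ and for $k=1$,
\begin{equation}\label{2.2}
r^{m-2-s-k-\beta}\,T[d^kb](x,r)\quad\mbox{is unbounded on}\ D'\times(0,r_0]
\end{equation}
for every non-empty open $D'\subset D$.
\end{definition}

We write $v_j=a_j-ib_j$ and $R_j=R_{v_j}$. Our main result is the following.

\begin{theorem}
In any of the settings (a), (b), (c), let $v_1,v_2\in\CC^s$ be admissible. Suppose that $b_1$ is $s$-rough on some non-empty open $D\subset\Gamma$. If $\Im R_1=\Im R_2$ on $\Gamma\times\Gamma$, then $v_1=v_2$.
\end{theorem}

For $s=0$ the competitor $v_2$ is an arbitrary bounded admissible potential.
No roughness is required of $a_1$, or of $b_1$ away from $D$.

For stability we take $s=0$, $m=4$, and use the following uniform condition, where $\beta\in(0,1)$, $L>1$, $c_0>0$ and $r_n=L^{-n}$:
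\begin{equation}\label{2.3}
\begin{array}{l}
\mbox{for all large $n$, every point of $\Gamma$ lies within distance $\sqrt{r_n}$}\\
\mbox{of a point $x\in\Gamma$ such that}\ \ |T[b](x,r_n)|\ge c_0r_n^{\beta-2}.
\end{array}
\end{equation}

\begin{proposition}
(i) Let $b=b_0\circ\pi+O(d)$ near $D$, where $b_0\in L^\infty(\Gamma)$. Suppose that, for some $\beta\in(0,1)$, $b_0$ is not a.e.\ equal to a $C^\beta$ function on any non-empty open subset of $D$. Then $b$ is $0$-rough on $D$.

(ii) The real functions which are $s$-rough on $\Gamma$ form a residual subset of the real space $\CC^s$.

(iii) Every real $b\in L^\infty(\Omega)$ can be made to satisfy (\ref{2.3}) by adding a continuous non-negative function of arbitrarily small norm.
\end{proposition}

Theorem 1 and Proposition 1(ii) give the following result.

\begin{corollary}
Outside a meagre subset of $\CC^s$, every admissible $v\in\CC^s$ is determined by $\Im R_v|_{\Gamma\times\Gamma}$ among all admissible potentials of this class.
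\end{corollary}

\begin{theorem}
In setting (a), let $v_1$ be admissible and let $b_1$ satisfy (\ref{2.3}). For every $Q$ there are $C,\theta>0$ such that, for all admissible $v_2$ with $\|v_2\|_\infty\le Q$,
\begin{align}
&\sup_{\Gamma\times\Gamma}|R_1-R_2|\le C\delta^\theta,\qquad\mbox{where}\quad\delta=\sup_{\Gamma\times\Gamma}|\Im R_1-\Im R_2|,\label{2.4}\\
&\|v_1-v_2\|_{H^{-1}(\RR^3)}\le C\big(\ln(3+\delta^{-1})\big)^{-\theta}.\label{2.5}
\end{align}
\end{theorem}

The proof of (\ref{2.4}) uses no analytic continuation. Estimate (\ref{2.5}) is global in $v_2$, and has the same singly logarithmic form as for active data \cite{Al}.

\begin{theorem}
Let $\Omega$ be the unit ball. Consider setting (b) with any $\mu\ge0$, or setting (c) with any $\kappa>0$, $\rho>1$ and a given radius $\rho_1\in[1,\rho)$.
There are pairwise distinct, spherically symmetric potentials $v_\varepsilon\in C(\overline\Omega)$, $|\varepsilon|<\varepsilon_0$, with
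\[
\Im v_\varepsilon(x)<0\quad\mbox{for}\ 0<|x|\le1,\qquad \|v_\varepsilon-v_0\|_\infty=O(|\varepsilon|),
\]
such that $\Im R_{v_\varepsilon}(x,y)$ does not depend on $\varepsilon$ for $|x|,|y|\ge1$ in setting (b), and for $|x|=|y|=\rho_1$ in setting (c).
\end{theorem}

Thus in (b) and (c) even local uniqueness fails in Problem 1, and Theorem 1 is false without its roughness hypothesis.
In (c), the two surfaces in the theorem of \cite{MH} on $\Im R_v$ cannot be replaced by one.
In (b), even the whole exterior is insufficient, so the results of \cite{N} do not extend to $E\le0$.

\begin{remark}
We do not decide whether, in setting (a), uniqueness holds for {\it all} absorbing potentials; Theorem 1 says nothing about smooth ones. By Theorem 3, a proof would have to distinguish the exact radiation condition from its truncation (c).
\end{remark}

\section{Preliminaries}

\subsection{Green functions}

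We recall standard facts of direct scattering; see, e.g., \cite{CK}.
For admissible $v$, Green's formula and unique continuation show that the homogeneous problem has only the zero solution. So the Lippmann-Schwinger equation is uniquely solvable, $R_v(x,y)=R_v(y,x)$, and
\begin{equation}\label{3.1}
W(x,y):=R_1(x,y)-R_2(x,y)=-\int_\Omega R_1(x,z)(v_1-v_2)(z)R_2(z,y)\,dz .
\end{equation}
For $x,y$ near $\overline\Omega$,
\begin{equation}\label{3.2}
\begin{aligned}
R_v(x,y)&=\frac1{4\pi|x-y|}+O(1),\\
\nabla_xR_v(x,y)&=\nabla_x\frac1{4\pi|x-y|}+O\big(1+|\ln|x-y||\big).
\end{aligned}
\end{equation}
In particular, $W$ and $\Im R_v$ are bounded and H\"older continuous with exponent $1/2$.
In setting (a) these bounds are uniform over admissible $v$ with $\|v\|_\infty\le Q$. Indeed, this set is weak-$*$ compact and the free resolvent is compact on $L^2(\Omega)$, so the inverse Lippmann-Schwinger operators are uniformly bounded.

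Green's formula gives
\begin{equation}\label{3.3}
\Im R_v(x,x)=\int_\Omega b(z)|R_v(z,x)|^2dz+\Phi(x)>0 .
\end{equation}
Here $\Phi\ge0$ is the outgoing flux in (a) and (c), and $\Phi=0$ in (b). The sum is positive because $R_v(\cdot,x)$ cannot vanish on an open set.

The function $W$ solves $(\Delta+E)W=0$ in $U$ in each variable, with the exterior condition of the given setting. The Dirichlet problem in $U$ is well posed in the maximum norm.

\begin{lemma}
If $W=0$ on $\Gamma\times\Gamma$, then $v_1=v_2$. In setting (a), for $\|v_j\|_\infty\le Q$,
\[
\|v_1-v_2\|_{H^{-1}(\RR^3)}\le C\big(\ln(3+\omega^{-1})\big)^{-2/5},\qquad \omega=\sup_{\Gamma\times\Gamma}|W|.
\]
\end{lemma}

This is classical \cite{SU}, \cite{N88}, \cite{Al}, and we recall the argument.
Take a ball $B$ with $\overline\Omega\subset B$, $\overline B\subset\OO$, and solutions $u_j\in H^2(B)$ of $(-\Delta+v_j-E)u_j=0$.
Represent $u_j$ by Green's formula with $R_j$ and use (\ref{3.1}).
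The derivatives of $W$ on $\partial B\times\partial B$ are $O(\omega)$ by the exterior Dirichlet problem. Hence
\[
\Big|\int_\Omega(v_1-v_2)u_1u_2\,dx\Big|\le C\omega\|u_1\|_{H^2(B)}\|u_2\|_{H^2(B)} .
\]
The exponentially growing solutions of \cite{SU} now bound the Fourier transform of $v_1-v_2$ by $C(\tau^{-1}+e^{C\tau}\omega)$ on $|\xi|\le\tau$, for all large $\tau$. Both assertions follow.

\subsection{Volume potentials near the boundary}

For $x\in\Gamma$ and $z\in\Omega$ we have $|x+r\nu(x)-z|\ge(r+|z-x|)/3$. Also $|\nabla^mG(p)|\le C|p|^{-1-m}$ on bounded sets. Therefore
\begin{equation}\label{3.4}
|f(z)|\le A|z-x|^\sigma,\ \ 0\le\sigma<m-2\quad\Longrightarrow\quad|T[f](x,r)|\le CAr^{\sigma+2-m}.
\end{equation}
Similarly, $|T[f](x,r)|\le C\|f\|_\infty\varrho^{2-m}$ if $f$ vanishes in the ball $B(x,\varrho)$.

For non-integer $\sigma>0$, the map $f\mapsto V_f$ takes $C^\sigma(\overline\Omega)$ to functions of class $C^{\sigma+2}$ up to $\Gamma$ from either side; see \cite{Mi}. In particular,
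\begin{equation}\label{3.5}
T[f]=O(1)\qquad\mbox{for}\ f\in C^\infty(\overline\Omega).
\end{equation}
If $v\in\CC^s$, it also follows that, away from $y$,
\begin{equation}\label{3.6}
R_v(\cdot,y)\in C^{s+1+\beta}(\overline\Omega)\qquad\mbox{for every}\ \beta<1 .
\end{equation}
For $s=0$ this is the local $W^{2,p}$ estimate.

Below $x\in\Gamma$, $B=B(x,\varrho)$, where $\varrho$ is small, and $r\le\varrho/8$.

\begin{lemma}
Let $u\in C(\overline B)$ satisfy $(\Delta+E)u=f$ in $B$, where $f=0$ outside $\Omega$. Suppose that $|u|+|f|\le A$ in $B$ and $|u|\le\eta$ on $\Gamma\cap B$. Then
\[
|T[f1_B](x,r)|\le C(A\varrho^{-m}+\eta r^{-m}).
\]
\end{lemma}

\begin{proof}
The function $u+V_{f1_B}$ solves the free equation in $B$ and is $O(A)$. So its derivatives of order $m$ at $x+r\nu$ are $O(A\varrho^{-m})$. It remains to estimate $\nabla^mu(x+r\nu)$.

Let $\chi\in C_0^\infty(B)$, $0\le\chi\le1$, equal $1$ on $B(x,\varrho/2)$.
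In $U\cap B$ write $u=u'+u''$, where $u'$ solves the free equation with boundary values $\chi u$.
Since $\varrho$ is small, the maximum principle gives $|u'|\le C\min(\eta,A)$.
Interior estimates in $B(x+r\nu,r)$ give $|\nabla^mu'(x+r\nu)|\le C\eta r^{-m}$.
The function $u''$ is $O(A)$ and vanishes on $\Gamma\cap B(x,\varrho/2)$.
Boundary Schauder estimates give $|\nabla^mu''|\le CA\varrho^{-m}$ in $U\cap B(x,\varrho/4)$.
\end{proof}

\subsection{Freezing the Green function}

Let $f\in\CC^s$. Let $u$ be a linear combination of the functions $R_j(\cdot,y)$ and their conjugates, where $|y-x|\ge2\varrho$.

\begin{lemma}
For fixed $\varrho$ and $\beta<1$, uniformly in $x$,
\begin{align}
T[fu1_B]&=u(x)T[f]+O(r^{s+3-m}),\label{3.7}\\
T[fu1_B]&=u(x)T[f]+\sum_{i=1}^3\partial_iu(x)\,T[(z_i-x_i)f]+O(r^{s+3+\beta-m}),\label{3.8}\\
T[(\nu(x)\cdot(z-x))f]&=-T[df]+O(r^{s+3+\beta-m}).\label{3.9}
\end{align}
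Here $z$ is the variable of integration and $T$ is evaluated at $(x,r)$. For $s=0$ the remainder in (\ref{3.7}) is $O(\varrho^{-3}r^{-1})$.
\end{lemma}

\begin{proof}
Let $\sigma=1$ for (\ref{3.7}) and $\sigma=1+\beta$ for (\ref{3.8}), (\ref{3.9}). Let $h$ be, respectively,
\[
u1_B-u(x),\qquad u1_B-u(x)-\nabla u(x)\cdot(z-x),\qquad \nu(x)\cdot(z-x)+d(z).
\]
By (\ref{3.6}), on $\Omega$ we have $h=O(|z-x|^\sigma)$ and $h=p'+O(|z-x|^{s+\sigma})$ with a polynomial $p'$.
Also $f=p+O(|z-x|^s)$ with a polynomial $p$, where $p=0$ if $s=0$.
Hence $fh=pp'+O(|z-x|^{s+\sigma})$, and (\ref{3.4}), (\ref{3.5}) apply.
For the last assertion, note that $|u|\le C\varrho^{-1}$ and $|\nabla u|\le C\varrho^{-2}$ in $B$.
\end{proof}

We combine Lemma 2 with (\ref{3.7}).
Let each pair $(R^{(j)},v^{(j)})$ be one of $(R_1,v_1)$, $(R_2,v_2)$ or their conjugates, and let $c_j$ be bounded constants.
If $|\sum c_jR^{(j)}(\cdot,y)|\le\eta$ on $\Gamma\cap B$ and $|y-x|\ge2\varrho$, then
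\begin{equation}\label{3.10}
\sum_jc_jR^{(j)}(x,y)\,T[v^{(j)}](x,r)=O\big(r^{s+3-m}+\eta r^{-m}\big).
\end{equation}
For $s=0$ the right-hand side is $O(\varrho^{-5}r^{-1}+\eta r^{-4})$, uniformly in $\varrho$.

\section{Proof of Theorem 1}

On $\Gamma\times\Gamma$ put $N=\Im R_1=\Im R_2$. There $W$ is real.
We use repeatedly an elementary fact: if $n$ functions of $y$ are linearly independent, then their values at $n$ suitable points form an invertible matrix. If the functions depend continuously on $x$, the inverse stays bounded for nearby $x$.

\subsection{$W$ is a multiple of $N$ on $D\times\Gamma$}

Apply (\ref{3.10}) to $\Im(R_1-R_2)$, with $y\in\Gamma$ and $\eta=0$. Since $G$ is real, we get
\begin{equation}\label{4.1}
N(x,y)\,T[a_1-a_2]-\Re R_1(x,y)\,T[b_1]+\Re R_2(x,y)\,T[b_2]=O(r^{s+3-m}).
\end{equation}
Let $x_0\in D$. Suppose that $N(x_0,\cdot)$, $\Re R_1(x_0,\cdot)$, $\Re R_2(x_0,\cdot)$ are linearly independent on $\Gamma\setminus\{x_0\}$.
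Then (\ref{4.1}) at three points $y$ gives $T[b_1](x,r)=O(r^{s+3-m})$ for all $x$ near $x_0$.
This contradicts (\ref{2.2}) with $k=0$.

So there is a non-trivial real linear relation between $N(x_0,\cdot)$, $\Re R_2(x_0,\cdot)$ and $W(x_0,\cdot)$.
Only the second function is unbounded near $x_0$, so its coefficient is zero.
By (\ref{3.3}), the coefficient of $W$ is not zero. Thus
\[
W(x,y)=c(x)N(x,y),\qquad x\in D,\ y\in\Gamma,
\]
with real $c(x)$. Both $W$ and $N$ are symmetric, and $N>0$ near the diagonal. Hence $c$ is locally constant. Shrinking $D$, we may assume that $c$ is constant.

\subsection{The multiple is zero}

For $y\in\Gamma$ the function $R_1-R_2-c\Im R_1$ vanishes for $x\in D$.
Put $P=\Re R_1$. On $D\times\Gamma$ we have $R_1=P+iN$ and $R_2=P+(i-c)N$. So (\ref{3.10}) becomes
\begin{equation}\label{4.2}
P(x,y)A_1+N(x,y)A_2=O(r^{s+3-m}),
\end{equation}
where
\[
A_1=T[v_1]-T[v_2]+cT[b_1],\qquad A_2=iT[v_1]-(i-c)T[v_2]-cT[a_1].
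\]
The functions $P(x,\cdot)$ and $N(x,\cdot)$ are independent, by (\ref{3.2}) and (\ref{3.3}).
Hence $A_1$ and $A_2$ are $O(r^{s+3-m})$ for $x$ in an open subset of $D$.
The potential $v_2$ can be eliminated:
\begin{equation}\label{4.3}
A_2-(i-c)A_1=c(c-2i)\,T[b_1].
\end{equation}
Since $c$ is real, (\ref{2.2}) with $k=0$ forces $c=0$.

Thus $W=0$ on $D\times\Gamma$. By the exterior Dirichlet problem in $y$, we get $W=0$ on $D\times U$.

\subsection{The normal derivative vanishes}

Suppose that $\partial_{\nu_x}W(x_0,\cdot)\not\equiv0$ on $U$ for some $x_0\in D$.
By (\ref{3.2}), as $y\to x_0$ this function is $O(|\ln|x_0-y||)$, whereas $R_2(x_0,y)$ and $\nabla_xR_2(x_0,y)$ have the singularities of a monopole and of three dipoles.
So these five functions of $y\in U$ are linearly independent.

Put $q=v_1-v_2$. For $y\in U$ we have $(\Delta_x+E)W=v_1W+qR_2$. For $x\in D$ we have $W=0$ and $\nabla_xW=\nu\,\partial_{\nu_x}W$.
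Lemma 2 with $\eta=0$, together with (\ref{3.8}) and (\ref{3.9}), gives
\[
\begin{aligned}
-\partial_{\nu_x}W(x,y)\,T[dv_1]&+R_2(x,y)\,T[q]\\
&+\sum_{i=1}^3\partial_{x_i}R_2(x,y)\,T[(z_i-x_i)q]=O(r^{s+3+\beta-m}).
\end{aligned}
\]
Using five points $y$, we get $T[dv_1]=O(r^{s+3+\beta-m})$ for all $x\in\Gamma$ near $x_0$.
The imaginary part of this estimate contradicts (\ref{2.2}) with $k=1$.

Hence, for every $y\in U$, the solution $W(\cdot,y)$ has zero Cauchy data on $D$.
By unique continuation $W=0$ on $U\times U$, and so on $\Gamma\times\Gamma$.
Lemma 1 gives $v_1=v_2$. Theorem 1 is proved.

\section{Proof of Proposition 1}

{\it (i)} Here $m=4$. By (\ref{3.4}), the term $O(d)$ and the values of $b$ away from the point considered do not affect (\ref{2.2}).
So we may take $b=\chi\cdot(b_0\circ\pi)$, where $\chi$ is smooth, supported in the collar, and equal to $1$ near $\Gamma$.

Let $X$ be a smooth vector field equal to $-\nu\circ\pi$ in the collar. For $p\in U$ and $f=d^kb$, integration by parts gives
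\[
\begin{aligned}
X\cdot\nabla V_f(p)={}&\int_\Omega(X(p)-X(z))\cdot\nabla G(p-z)f(z)\,dz\\
&+\int_\Omega G(p-z)\,\mathrm{div}(Xf)\,dz+\int_\Gamma G(p-z)f(z)\,ds(z).
\end{aligned}
\]
Since $X\cdot\nabla(b_0\circ\pi)=0$ and $X\cdot\nabla d=1$ in the collar, we obtain
\begin{equation}\label{5.1}
X\cdot\nabla V_b=Sb_0+F_0,\qquad X\cdot\nabla V_{db}=V_b+F_1,
\end{equation}
where $S$ is the single layer potential.
Each $F_k$ is a sum of integrals of densities $O(d^k)$ against kernels whose $j$-th derivatives in $p$ are $O(|p-z|^{-1-j})$.
So $\nabla^2F_0$ and $\nabla^3F_1$ are $O(\ln(1/r))$ at distance $r$ from $\Gamma$.
The same bound holds for the derivatives of $V_{d^kb}$ of order at most $2+k$.

Suppose that the quantity in (\ref{2.2}) is bounded on $D'\times(0,r_0]$.
Then $\nabla^3V_b=O(r^{\beta-1})$ above $D'$. For $k=0$ this follows by integrating along normals, and for $k=1$ from the second identity in (\ref{5.1}).
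The first identity now gives $\nabla^2Sb_0=O(r^{\beta-1})$. Hence $\nabla Sb_0$ is locally $C^\beta$ up to $D'$.
Its normal component on $\Gamma$ is a.e.\ equal to $-b_0/2+K'b_0$, where the adjoint double layer operator $K'$ maps $L^\infty(\Gamma)$ into $C^\beta(\Gamma)$.
So $b_0$ is locally $C^\beta$ on $D'$, a contradiction.

{\it (ii)} Take a non-zero smooth $\psi\ge0$ supported in a small ball about $0$, and put
\[
\psi_{x,r}(z)=\psi\big((z-x+2r\nu(x))/r\big).
\]
For small $r$ this function is supported in $\Omega$. On its support, $d$ is comparable to $r$, and the $m$-th derivative of $G(x+r\nu-z)$ in the direction $\nu(x)$ has constant sign and size $r^{-1-m}$. Hence
\begin{equation}\label{5.2}
|T[d^k\psi_{x,r}](x,r)|\ge c_1r^{k+2-m},\qquad\|r^s\psi_{x,r}\|_{\CC^s}\le C .
\end{equation}
So, for fixed $x$, $k$ and $\beta=1/2$, the linear maps in (\ref{2.2}) are not uniformly bounded on $\CC^s$ as $r\to0$.
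By the Banach-Steinhaus theorem, their values are unbounded for a residual set of $b$.
Intersect these sets over $k=0,1$ and a countable dense set of $x$.

{\it (iii)} Fix $\beta\in(0,1)$ and $\epsilon>0$. Let $\Sigma_n$ be a maximal $\sqrt{r_n}$-separated subset of $\Gamma$. We add to $b$ the function
\[
\epsilon\sum_{n\ge n_0}r_n^\beta\sum_{x\in\Sigma_n}e_{x,n}\psi_{x,r_n},\qquad e_{x,n}\in\{0,1\}.
\]
It is continuous, non-negative and $O(\epsilon)$.
Choose $e_{x,n}$ by induction in $n$, so that $b$, the earlier scales and the term $(x,n)$ together give $|T(x,r_n)|\ge c_1\epsilon r_n^{\beta-2}/2$.
By (\ref{5.2}), one of the two choices achieves this.
By Subsection 3.2, the other terms of scale $n$ contribute $O(\epsilon r_n^{\beta-1})$, and the later scales contribute $O(\epsilon L^{-\beta}r_n^{\beta-2})$.
For large $L$ and $n_0$ we obtain (\ref{2.3}).

\section{Proof of Theorem 2}

All constants below depend only on $\Omega$, $\kappa$, $v_1$ and $Q$.
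Since $W$ is uniformly bounded, we may assume that $\delta$ is small. We may also assume $\delta>0$, by replacing it with any positive upper bound.
Put $N=\Im R_1$. By (\ref{3.3}), there is a small $\varrho_0$ such that $N(x,y)\ge1/C$ for $x,y\in\Gamma$, $|x-y|\le\varrho_0$.

Choose $r=r_n$ comparable to $\delta^{1/3}$, and put $\varrho=r^{(1-\beta)/10}$.
Let $x$ be one of the points given by (\ref{2.3}).
Apply (\ref{3.10}) to $\Im W$, with $\eta=\delta$.
Using $\Im R_2=N+O(\delta)$ and $T[a_2]=O(r^{-2})$, we get, for $y\in\Gamma$ with $|y-x|\ge2\varrho$,
\[
N\,T[a_1-a_2]+\Re R_2\,T[b_2-b_1]-\Re W\,T[b_1]=O(\varrho^{-5}r^{-1}).
\]
Take the largest component of the tensor $T[b_1]$ and divide by it. This gives real numbers $c',c''$, independent of $y$, such that
\begin{equation}\label{6.1}
|W(x,y)-c'N(x,y)-c''\Re R_2(x,y)|\le C\varrho^5,\qquad|y-x|\ge2\varrho .
\end{equation}
At $|y-x|=2\varrho$, formula (\ref{3.2}) gives $|c''|\le C\varrho(1+|c'|)$.
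At $|y-x|=\varrho_0$ we get $|c'|\le C(1+|c''|)$.
So $|c'|\le C$ and $|c''|\le C\varrho$. Consequently $|W-c'N|\le C\sqrt\varrho$ for $|y-x|\ge\sqrt\varrho$.

The functions $W$ and $N$ are uniformly H\"older continuous, and the points $x$ are $\sqrt r$-dense in $\Gamma$. Hence there is a bounded real function $c(x)$ such that
\[
|W(x,y)-c(x)N(x,y)|\le C\eta\quad\mbox{on}\ \Gamma\times\Gamma,\qquad\eta=\varrho^{1/4}.
\]
By symmetry, $|c(x)-c(y)|\le C\eta$ for $|x-y|\le\varrho_0$.
Since $\Gamma$ is compact and connected, there is a bounded real constant $c$ with
\begin{equation}\label{6.2}
|W-cN|\le C\eta\quad\mbox{on}\ \Gamma\times\Gamma .
\end{equation}

Now choose a new scale $r=r_n$ comparable to $\eta^{1/3}$, and a point $x$ given by (\ref{2.3}) for this scale.
Apply (\ref{3.10}) to $W-cN$, with a fixed radius.
By (\ref{6.2}), we obtain (\ref{4.2}) with right-hand side $O(r^{-1}+\eta r^{-4})=O(r^{-1})$.
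Use it at two points $y$, at distances $\varrho_0$ and $\varrho_1$ from $x$, where $\varrho_1$ is fixed and much smaller than $\varrho_0$.
By (\ref{3.2}), the matrix of the values of $P$ and $N$ at these points has a uniformly bounded inverse.
So $A_1$ and $A_2$ are $O(r^{-1})$, and (\ref{4.3}), (\ref{2.3}) give $|c|\le Cr^{1-\beta}$.

Together with (\ref{6.2}), this proves (\ref{2.4}). Estimate (\ref{2.5}) follows from Lemma 1, after decreasing $\theta$. Theorem 2 is proved.

\section{Proof of Theorem 3}

\subsection{Separation of variables}

Let $v$ be spherically symmetric. Put $|x|=e^{-t}$ and $\lambda=l+1/2$, $l=0,1,\dots$, and let $Y_l$ be a spherical harmonic of degree $l$.
For $\psi=|x|^{-1/2}u(t)Y_l$, the homogeneous equation becomes
\begin{equation}\label{7.1}
-u''+q(t)u=-\lambda^2u,\qquad q(t)=e^{-2t}\big(v(e^{-t})-E\big).
\end{equation}
Let $u_-$ be the solution which is regular at the origin. Let $u_+$ be the solution for $t\le0$ which satisfies the exterior condition. Put
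\[
M=-u_-'(0)/u_-(0),\qquad X=u_+(0),\qquad Y=u_+'(0),\qquad M_+=Y/X .
\]
The Green function of (\ref{7.1}) equals $1/(M+M_+)$ at $t=t'=0$.
Hence, for two potentials and $t,t'\le0$, the coefficient of $R_2-R_1$ in spherical harmonics of degree $l$ is
\begin{equation}\label{7.2}
e^{(t+t')/2}\,\frac{u_+(t)u_+(t')}{X^2}\Big(\frac1{M_2+M_+}-\frac1{M_1+M_+}\Big).
\end{equation}
We shall make these numbers real and non-zero for all $l$.

\subsection{The exterior solution}

We normalize $u_+$ so that $X$ and $Y$ are entire in $\lambda$ and polynomially bounded in the half-plane $\Re\lambda\ge-2$.

In setting (b) with $\mu=0$, take $u_+=e^{\lambda t}$.

In setting (b) with $\mu>0$, take $u_+=(\mu/2)^\lambda K_\lambda(\mu e^{-t})/\Gamma(\lambda+1/2)$, where $K_\lambda$ is the Macdonald function and $\Gamma(\cdot)$ is the gamma function.
Basset's formula \cite{W} gives
\[
X(\lambda)=\pi^{-1/2}\int_0^\infty\frac{\cos\mu\tau}{(1+\tau^2)^{\lambda+1/2}}\,d\tau,
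\]
which is bounded for $\Re\lambda\ge1$. The recurrence relations for $K_\lambda$ give
\[
\begin{aligned}
X(\lambda-1)&=\mu^{-2}(2\lambda-1)\big((2\lambda+1)X(\lambda+1)-2\lambda X(\lambda)\big),\\
Y(\lambda)&=(2\lambda+1)X(\lambda+1)-\lambda X(\lambda).
\end{aligned}
\]
The required bounds follow. In setting (b), $u_+$ is real for real $\lambda$, and we put $Z=1$.

In setting (c), take $u_+=\rho^{-\lambda}$ and $u_+'=-(i\kappa\rho+1/2)\rho^{-\lambda}$ at $t=-\ln\rho$.
Gronwall's inequality gives $|u_+|+|u_+'|\le C(1+|\lambda|)$ for $-\ln\rho\le t\le0$ and $\Re\lambda\ge-2$.
We put $Z=u_+(-\ln\rho_1)$.

In all cases $X$ and $Z$ do not vanish at $\lambda=l+1/2$, by uniqueness for the exterior Dirichlet problem.

\subsection{Potentials with prescribed $M$}

Let $w(\alpha)=e^{-3\alpha}(1+\alpha)^{-2}$. Let $\mathcal A$ be the space of continuous functions on $[0,\infty)$ with finite norm $\|\varphi\|=\sup|\varphi|/w$. Put
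\[
\widehat\varphi(\lambda)=\int_0^\infty\varphi(\alpha)e^{-2\lambda\alpha}d\alpha .
\]
Splitting the integral at $\alpha/2$ gives
\begin{equation}\label{7.3}
\int_0^\alpha w(t+\tau)\,w(t+\alpha-\tau)\,d\tau\le8e^{-3t}w(t+\alpha),\qquad t\ge0 .
\end{equation}
In particular, $\mathcal A$ is a Banach algebra under convolution, up to an equivalent norm.
By Laplace inversion, every function which is analytic and $O(|\lambda|^{-2})$ in $\Re\lambda\ge-2$ belongs to $\widehat{\mathcal A}$.

\begin{lemma}
If $\|\varphi\|\le1/24$, there is $q\in\mathcal A$ with $\|q-\varphi\|\le12\|\varphi\|^2$ for which $M(\lambda)=\lambda+\widehat\varphi(\lambda)$, $\lambda>0$. The map $\varphi\mapsto q$ is Lipschitz.
\end{lemma}

\begin{proof}
We solve the integral form of Simon's equation \cite{Si},
\[
A(t,\alpha)=\varphi(t+\alpha)+\int_0^t(A*A)(\tau,t+\alpha-\tau)\,d\tau,\qquad t,\alpha\ge0,
\]
where $*$ is convolution in the second variable.
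Use the norm $\sup|A(t,\alpha)|/w(t+\alpha)$ on continuous functions.
By (\ref{7.3}), the bilinear term has norm at most $3$.
So the right-hand side is a contraction of the ball of radius $2\|\varphi\|$. Its fixed point is Lipschitz in $\varphi$ and differs from $\varphi(t+\alpha)$ by at most $12\|\varphi\|^2$.

Put $q(t)=A(t,0)$ and $M(t)=\lambda+\widehat A(t,\lambda)$. Differentiating
\[
\widehat A(t,\lambda)=e^{2\lambda t}\int_t^\infty A(t,\gamma-t)e^{-2\lambda\gamma}d\gamma
\]
gives $M'=2\lambda\widehat A+\widehat A^{\,2}-q=M^2-\lambda^2-q$.
Hence $u=\exp(-\int_0^tM)$ solves (\ref{7.1}).
It behaves like a multiple of $e^{-\lambda t}$ as $t\to\infty$, so it is the regular solution. Finally, $M(0)=\lambda+\widehat\varphi$.
\end{proof}

\subsection{Construction of the family}

Let $\gamma=1/100$, $\varphi_0=-i\gamma w$ and $M_0=\lambda+\widehat\varphi_0$. Put $Z^*(\lambda)=\overline{Z(\overline\lambda)}$ and
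\[
F=\frac{XZ^*}{(\lambda+3)^n},\qquad H=F\,(M_0+M_+)=\frac{Z^*(\lambda X+Y)}{(\lambda+3)^n}+F\widehat\varphi_0 .
\]
For a large integer $n$, both $F$ and $H$ belong to $\widehat{\mathcal A}$. For small real $\varepsilon$, define $\varphi_\varepsilon\in\mathcal A$ by
\[
\widehat\varphi_\varepsilon=\widehat\varphi_0-\frac{\varepsilon H^2}{1+\varepsilon FH},
\]
the quotient being given by a Neumann series. Then $\|\varphi_\varepsilon-\varphi_0\|=O(|\varepsilon|)$.

Let $q_\varepsilon$ be given by Lemma 4, and put $v_\varepsilon(x)=E+|x|^{-2}q_\varepsilon(-\ln|x|)$ in $\Omega$.
This potential is continuous on $\overline\Omega$, and $\|v_\varepsilon-v_0\|_\infty=O(|\varepsilon|)$.
If $\|\varphi_\varepsilon-\varphi_0\|\le\gamma/4$, Lemma 4 gives $\Im q_\varepsilon\le-\gamma w/2$.
So $v_\varepsilon$ is admissible, and $\Im v_\varepsilon<0$ for $0<|x|\le1$.

By construction, $M_\varepsilon+M_+=(M_0+M_+)/(1+\varepsilon FH)$. Therefore, at $\lambda=l+1/2$,
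\[
\frac1{M_\varepsilon+M_+}-\frac1{M_0+M_+}=\varepsilon F^2 .
\]
Since $F\ne0$ at these points, the potentials $v_\varepsilon$ are pairwise distinct.
For $R_{v_\varepsilon}-R_{v_0}$, the coefficient (\ref{7.2}) equals
\[
\varepsilon\,e^{(t+t')/2}\,u_+(t)u_+(t')\,\overline Z^{\,2}(\lambda+3)^{-2n}.
\]
In setting (b) it is real for all $t,t'\le0$.
In setting (c), at $t=t'=-\ln\rho_1$, it equals $\varepsilon\rho_1^{-1}|Z|^4(\lambda+3)^{-2n}$, which is real.
The spherical harmonics can be chosen real, so $\Im(R_{v_\varepsilon}-R_{v_0})=0$ on the stated sets. Theorem 3 is proved.

\end{document}
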